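\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Fid}{\mathrm{Fid}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\vR}{\mathbf{R}}

\begin{document}

\title{Latent Capacity Region: Quantum Broadcast With Free Discussion Reduces to Classical Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}
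\maketitle

\begin{abstract}
We study a quantum broadcast channel over which the sender builds a GHZ state, or a secret key, with every subset of $K$ receivers, helped by unlimited local operations and classical communication. We prove that the latent capacity region of this problem equals that of classical broadcast with common messages, for every $K$ and with no symmetry assumption. More generally, the coherent version of any deterministic broadcast channel has exactly the classical capacity region. At every block length, the best fidelity is within a factor $2^K$ of the best classical success probability. The converse draws classical decoders at random from the quantum protocol and applies a second moment bound. For symmetric rates we also solve the multiway problem, in which no terminal is a distinguished sender. Tian's exchange rates turn out to govern all conversions between symmetric products of GHZ states, and the optimal fidelity is determined up to a constant factor.
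\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, common message, GHZ state, latent capacity region, secret key.
\end{IEEEkeywords}

\section{Introduction}

Few multi-user capacity regions are known, yet some facts about them hold for every channel. If a broadcast channel delivers one private bit to each of two receivers, then it can deliver one common bit instead. The set of all rate vectors implied in this way by one achievable vector $\vR^*$ is the \emph{latent capacity region} of $\vR^*$. Grokop and Tse \cite{GT} found it for up to three receivers. Tian \cite{Tian} found it for any number of receivers when the rate of a message depends only on the size of its audience. His answer is a table of exchange rates between audiences of different sizes, attained by erasure correction codes. Salimi, Liu and Cui \cite{SLC} later described the same region by generalized cut-set bounds.

Tian proposed the latent region as a concept that should reach beyond this one problem. We ask how far the answer itself reaches: do the same constraints hold when the channel is quantum and the terminals may talk freely? The quantum counterpart of a common message is a Greenberger--Horne--Zeilinger (GHZ) state $\sum_w\ket{w}\cdots\ket{w}$, shared by the sender and the audience. Seshadreesan, Takeoka and Wilde \cite{STW} formulated the problem of generating such states, and secret keys, for all subsets at once, with free local operations and classical communication (LOCC).

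There is reason to expect a different answer. The receivers are no longer passive. They can measure in any basis, announce the results, and spend entanglement that the channel has created among them. The classical converse proofs do not cover such protocols. The entropies of subsystems cannot replace those proofs, since they do not even distinguish a triangle of Bell pairs from two GHZ states \cite{BPRST}. Moreover, in a general network these abilities do improve on classical processing, as an example in Section~\ref{sec:main} shows.

We prove that in broadcast they gain nothing.
\begin{itemize}
\item Every LOCC-assisted protocol on the coherent version of a deterministic broadcast channel can be replaced by an ordinary classical code, with no discussion, at the cost of a factor $2^K$ in performance. The quantum and classical capacity regions therefore coincide in all $2^K-1$ coordinates, and so do the latent capacity regions (Theorem~\ref{thm:broadcast}).
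\item Under symmetry we remove the distinguished sender as well. We determine the rate region, and the exact exponent of the fidelity outside it, for converting any symmetric product of GHZ states into any other (Theorem~\ref{thm:symmetric}).
\end{itemize}

These results bear on two lines of work. The first is the capacity of quantum broadcast channels. Outer bounds for the all-subsets problem are given in \cite{STW}. The exact region is known for pure-loss bosonic channels when only sender--receiver pairs are served \cite{TSW}, and a regularized formula is known for two-receiver isometric channels without assistance \cite{YHD}. Coherent deterministic channels with confidential messages are treated in \cite{BGSS}. It is also known that classical network codes can be run coherently when classical communication is free \cite{KLNR}. Our forward proof is an instance of that idea, and the contribution of Theorem~\ref{thm:broadcast} is the opposite implication.

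The second line is the conversion of multipartite pure states, begun in \cite{BPRST,LPSW}. Vrana and Christandl \cite{VC} showed that post-selected operations distill GHZ states from a hypergraph of GHZ states at the min-cut rate, and asked whether LOCC can do the same on a cycle. The closest work to ours is very recent. Sun \cite{Sun} determined the capacity of such networks for a single key or GHZ state shared by all users. Shekhar and Elkouss \cite{SE} proved that tree packing is optimal on networks of pure bipartite states. Ishihara, Roga and Takeoka \cite{IRT} also treated the simultaneous extraction of all-party GHZ states and Bell pairs from a complete graph of Bell pairs. Here there is a separate target for every subset, and the targets compete for the same resource. To our knowledge neither of our two theorems was known.

\section{Problem Definition and Preliminaries}

The terminals are $0,1,\ldots,K$. A \emph{group} is a set $\cA$ of at least two terminals, and its \emph{order} is $o(\cA)=|\cA|-1$. We consider two families of groups. The broadcast family $\fB$ consists of the groups containing the sender $0$. The multiway family $\fM$ consists of all groups. Logarithms are to base two, and all systems are finite.

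A \emph{size vector} $m$ assigns a positive integer $m_\cA$ to each group of the family, and $|m|=\prod_\cA m_\cA$. For $w=(w_\cA)\in\prod_\cA\mathbb{Z}_{m_\cA}$, let $w_{(k)}=(w_\cA:k\in\cA)$ be the part that concerns terminal $k$. The state
\begin{align}
\Gamma_m=|m|^{-1/2}\sum_w\bigotimes_{k=0}^K\ket{w_{(k)}}
\end{align}
is the product of one GHZ state of dimension $m_\cA$ on each group $\cA$. For the family $\fB$ we have $w_{(0)}=w$.

\begin{definition}
A deterministic broadcast channel is a set $\cX\subseteq\mathcal{Y}_1\times\cdots\times\mathcal{Y}_K$. The sender picks $y\in\cX$ and receiver $k$ observes $y_k$. Given decoders $g_1,\ldots,g_K$, a message tuple $w$ is \emph{deliverable} if some $y\in\cX$ satisfies $g_k(y_k)=w_{(k)}$ for $k=1,\ldots,K$. The largest fraction of deliverable tuples, over all decoders, is denoted by $\Suc(\cX,m)$. The \emph{coherent version} of the channel is the isometry $\ket{y}\mapsto\ket{y_1}\otimes\cdots\otimes\ket{y_K}$, $y\in\cX$.
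\end{definition}

Thus $\Suc$ is the best average probability of correct decoding. As in \cite{Tian}, channels may vary with time, and $n$ uses form the channel $\cX^n=\cX_1\times\cdots\times\cX_n$. The capacity region of a classical channel $p$, with one message for each group in $\fB$, is denoted by $\cC_p$.

\begin{definition}
A network $\cN$ is a sequence of quantum channels, each having a possibly trivial input and output at every terminal. It is a quantum broadcast channel if only terminal $0$ has inputs and only the receivers have outputs. An $(n,m)$ protocol starts from a product state, makes $n$ channel uses interleaved with arbitrary LOCC, and outputs a state $\rho$. Its fidelity is $\Fid=\bra{\Gamma_m}\rho\ket{\Gamma_m}$. The capacity region $\cQ_\cN$ is the set of $\vR\geq0$ such that, for every $\delta>0$, there are $(n,m)$ protocols with $m_\cA\geq2^{n(R_\cA-\delta)}$ and $\Fid\to1$.
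\end{definition}

\begin{definition}
The classical and quantum latent capacity regions of $\vR^*$ are
\begin{align}
\cC(\vR^*)=\bigcap_{p:\,\vR^*\in\cC_p}\cC_p,\qquad
\cQ^{\fF}(\vR^*)=\bigcap_{\cN:\,\vR^*\in\cQ_\cN}\cQ_\cN .
\end{align}
Here $\cN$ ranges over quantum broadcast channels if $\fF=\fB$, and over all networks if $\fF=\fM$.
\end{definition}

Each intersection is attained by a single channel. In the \emph{copy network} $\cN^*$, at time $t$ the smallest member of each group $\cA$ inputs $\lfloor tR^*_\cA\rfloor-\lfloor(t-1)R^*_\cA\rfloor$ qubits. These reach the other members through the copy isometry $\ket{x}\mapsto\ket{x}^{\otimes o(\cA)}$. For the family $\fB$, this is the coherent version of the deterministic channel $p^*$ used in \cite{GT,Tian}.

\begin{lemma}\label{lem:copy}
We have $\cC(\vR^*)=\cC_{p^*}$ and $\cQ^\fF(\vR^*)=\cQ_{\cN^*}$. Moreover, under LOCC, the first $n$ uses of $\cN^*$ and the state $\Gamma_d$ with $d_\cA=2^{\lfloor nR^*_\cA\rfloor}$ simulate each other exactly.
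\end{lemma}

This routine lemma is proved in Appendix~\ref{app:lemmas}.

Our converse bounds apply to a quantity that is larger than the fidelity. Consider a protocol whose resource is a pure state or a sequence of isometries. Let every terminal keep its ancillas, and let $f$ be the complete public record. Then each value of $f$ corresponds to a sequence of Kraus operators, each of which is a tensor product over the terminals. This is the only property of LOCC that we use. The bounds therefore hold also for separable operations, with the Kraus indices included in $f$.

At the end, terminal $k$ holds an output register and a leftover system. Project the unnormalized final vector of branch $f$ onto the outputs $\bigotimes_k\ket{w_{(k)}}$, and call the remaining vector $c(f,w)$. Put $P(f,w)=\|c(f,w)\|^2$, so that $\sum_{f,w}P(f,w)\leq1$, and define
\begin{align}\label{eq:score}
S=\frac{1}{|m|}\sum_f\Big(\sum_w\sqrt{P(f,w)}\Big)^2 .
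\end{align}
Since $\Fid=|m|^{-1}\sum_f\|\sum_wc(f,w)\|^2$, we have $\Fid\leq S\leq1$.

The quantity $S$ also controls secret keys. Suppose that the output registers are measured and used as keys, against an eavesdropper who sees $f$. Suppose that the law of the record and the keys is within variational distance $\epsilon$ of an ideal law, under which the keys agree, are uniform, and are independent of the record. If $Q$ is the ideal law of the record, then $\sum_{f,w}\sqrt{P(f,w)Q(f)/|m|}\geq1-\epsilon$. The Cauchy--Schwarz inequality gives
\begin{align}\label{eq:key}
S\geq(1-\epsilon)^2 .
\end{align}

Finally, we need two known inequalities. The first is Gibbs' inequality: if $g\geq0$ and $g(U)>0$ almost surely, then
\begin{align}\label{eq:gibbs}
H(U)+\Ex\log g(U)\leq\log\sum_ug(u),
\end{align}
with equality when the law of $U$ is proportional to $g$. The second is a general form of the lemma that drives the converse in \cite{Tian}.

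\begin{lemma}[Multiway submodularity \cite{HKL}]\label{lem:sub}
Let $h$ be a submodular set function, and let $\cG^{(r)}$ be the set of elements that lie in at least $r$ of the sets $\cG_0,\ldots,\cG_K$. Then $\sum_{k=0}^Kh(\cG_k)\geq\sum_{r=1}^{K+1}h(\cG^{(r)})$.
\end{lemma}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:broadcast}
Let $\cX_1,\ldots,\cX_n$ be deterministic broadcast channels with $K$ receivers, and let $m$ be a size vector on $\fB$. Every $(n,m)$ protocol on their coherent versions satisfies
\begin{align}\label{eq:main}
\Fid\leq S\leq2^K\,\Suc(\cX^n,m),
\end{align}
and some protocol has $\Fid\geq\Suc(\cX^n,m)$. Consequently:
\begin{enumerate}
\item[(i)] If $p$ is a memoryless deterministic broadcast channel with coherent version $\cN$, then $\cQ_\cN=\cC_p$.
\item[(ii)] For every $K$ and every $\vR^*\geq0$, we have $\cQ^\fB(\vR^*)=\cC(\vR^*)$.
\end{enumerate}
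\end{theorem}

The factor $2^K$ does not depend on $n$, on the alphabets, or on the amount of discussion. By (\ref{eq:key}), the proof of (i) shows that the secret key capacity region of $\cN$ equals $\cC_p$ as well.

The theorem is an exact reduction, and it gives an explicit region whenever the classical one is known. Part (i) turns Han's single-letter region for two receivers with a common message \cite{Han} into the exact trade-off among Bell pairs and GHZ states shared with the sender. Part (ii) shows that the seven-dimensional region of Grokop and Tse \cite{GT} is the quantum latent region for three receivers.

We now turn to symmetric rates. Fix $\fF\in\{\fB,\fM\}$, and let $N_j$ be the number of its groups of order $j$. Thus $N_j=\binom{K}{j}$ for $\fB$, and $N_j=\binom{K+1}{j+1}$ for $\fM$. A symmetric vector $\vR=(R_1,\ldots,R_K)$ gives rate $R_j$ to each group of order $j$. Define the exchange rates
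\begin{align}
\phi_{i,j}=\frac{N_i}{N_j}\min\Big\{1,\frac{i}{j}\Big\}.
\end{align}
Let $\cC^*(\vR^*)$ be the set of $\vR\geq0$ for which some $r_{i,j}\geq0$ satisfy
\begin{align}\label{eq:region}
\sum_jr_{i,j}\leq R^*_i,\qquad R_j\leq\sum_i\phi_{i,j}r_{i,j}
\end{align}
for all $i$ and $j$. For $\fF=\fB$ these are the exchange rates and the region of \cite{Tian}. Next, let $\Lambda$ be the set of weight vectors with
\begin{align}
0\leq\lambda_1\leq\cdots\leq\lambda_K\leq1,\qquad
\frac{\lambda_1}{1}\geq\frac{\lambda_2}{2}\geq\cdots\geq\frac{\lambda_K}{K},
\end{align}
and put
\begin{align}
E(\vR^*,\vR)=\max_{\lambda\in\Lambda}\sum_{j=1}^K\lambda_jN_j(R_j-R^*_j).
\end{align}

\begin{theorem}\label{thm:symmetric}
Let $\fF\in\{\fB,\fM\}$, and let $\vR^*,\vR\geq0$ be symmetric. The following are equivalent: $\vR\in\cQ^\fF(\vR^*)$; $\vR\in\cC^*(\vR^*)$; $E(\vR^*,\vR)=0$.

Moreover, let $F_n$ be the best LOCC fidelity of converting $\Gamma_d$ into $\Gamma_m$, where $d_\cA=2^{\lfloor nR^*_\cA\rfloor}$ and $m_\cA=2^{\lceil nR_\cA\rceil}$. There is a constant $c_K>0$, depending only on $K$, such that for every $n$
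\begin{align}\label{eq:exponent}
c_K\,2^{-nE(\vR^*,\vR)}\leq F_n\leq2^{-nE(\vR^*,\vR)}.
\end{align}
The upper bound holds for $S$, and hence also for separable operations and for secret keys.
\end{theorem}

\textit{Example:} for $K=3$, the nonzero vertices of $\Lambda$ are $(1,1,1)$, $(\frac12,1,1)$, $(\frac23,\frac23,1)$ and $(\frac13,\frac23,1)$. With $\fF=\fB$ they give the four inequalities listed in \cite{Tian}. With $\fF=\fM$ they say that a symmetric four-party conversion is possible exactly when it increases none of
\begin{align*}
&6R_1+4R_2+R_3,&&3R_1+4R_2+R_3,\\
&12R_1+8R_2+3R_3,&&6R_1+8R_2+3R_3.
\end{align*}
For instance, let every triple share a GHZ state, so that $\vR^*=(0,1,0)$, and take $\vR=(\frac13,0,2)$. This target respects every cut-set bound, and its pairwise and four-party components are separately achievable. Only the third quantity increases, and the best fidelity is of order $2^{-2n/3}$.

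\textit{Example:} the common sender in Theorem~\ref{thm:broadcast} matters. Place one GHZ state of dimension two on each of the groups
\begin{align}\label{eq:butterfly}
\{0,3\},\ \{0,4\},\ \{1,3\},\ \{2,4\},\ \{3,4,5\},\ \{1,2,5\}.
\end{align}
LOCC turns them into two GHZ states on $\{0,1,2\}$. If each state is replaced by a shared classical secret bit, then public discussion yields a key for $\{0,1,2\}$ of rate at most $7/4$. Both claims are verified in Appendix~\ref{app:example}.

\section{Proof of the Forward Parts}\label{sec:forward}

We repeatedly use the following step. Suppose that a register holds a function of a basis label $w$ that another terminal also holds. The register can be removed by measuring it in the Fourier basis and announcing the result. This only multiplies the term $w$ by a known phase, which the other terminal cancels.

\begin{IEEEproof}[Proof of the forward part of Theorem~\ref{thm:broadcast}]
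Take optimal decoders. Let $\cG$ be the set of deliverable tuples, and let $y(w)\in\cX^n$ deliver $w\in\cG$. The sender prepares $|\cG|^{-1/2}\sum_{w\in\cG}\ket{w}\ket{y(w)}$ and transmits the second register. Receiver $k$ computes $g_k$ into a new register and removes its channel output. The result is $|\cG|^{-1/2}\sum_{w\in\cG}\bigotimes_k\ket{w_{(k)}}$, whose fidelity is $|\cG|/|m|=\Suc(\cX^n,m)$.
\end{IEEEproof}

For Theorem~\ref{thm:symmetric} we run the erasure codes of \cite{Tian} coherently.

\begin{lemma}\label{lem:exchange}
For $\vR\in\cC^*(\vR^*)$, LOCC converts $\Gamma_d$, with $d_\cA=2^{\lfloor nR^*_\cA\rfloor}$, exactly into at least $nR_\cA-b_K$ qubit GHZ states on each group $\cA$. The constant $b_K$ depends only on $K$.
\end{lemma}

\begin{IEEEproof}
We first convert order $i$ into order $j$. If $i>j$, a GHZ state on a group of order $i$ becomes one on any subgroup of order $j$ when the other registers are removed. Do this once for each such nested pair of groups in $\fF$.

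If $i<j$, fix a group $\cB$ of order $j$ and a root $r\in\cB$. There are $L=\binom{j}{i}$ groups $\cA$ of order $i$ with $r\in\cA\subset\cB$. Each other member of $\cB$ lies in $\kappa=\binom{j-1}{i-1}$ of them. Take a GHZ state of dimension $q$ on each of these groups, where $q\geq L$ is a fixed power of two. The root then holds a uniform superposition of all $x\in\mathbb{F}_q^L$, and each other member holds $\kappa$ coordinates of $x$.

The root measures the coset of an $[L,\kappa]$ Reed--Solomon code that contains $x$, and announces a representative. Everyone subtracts the corresponding coordinates. What remains is a uniform superposition of codewords. Any $\kappa$ coordinates determine the codeword, so after local relabeling this is a GHZ state of dimension $q^\kappa$ on $\cB$. Do this once for each $\cB$ with $r=0$ if $\fF=\fB$, and once for each pair $(\cB,r)$ if $\fF=\fM$.

In both cases one round treats all groups of a given order alike. The number of qubit GHZ states produced, divided by the number consumed, is $1$ if $i>j$ and $\kappa/L=i/j$ if $i<j$. The ratio per group is therefore $\phi_{i,j}$. Allocate $\lfloor nr_{i,j}\rfloor$ qubit GHZ states of each order-$i$ group to this conversion, keeping those with $i=j$ unchanged. A round consumes a bounded number of states, so the loss from rounding is bounded.
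\end{IEEEproof}

The exponent has the following meaning, proved by linear programming duality in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:dual}
The exponent $E(\vR^*,\vR)$ is the minimum of $\sum_jN_j(R_j-R'_j)$ over all $\vR'\in\cC^*(\vR^*)$ with $\vR'\leq\vR$. In particular, it vanishes exactly when $\vR\in\cC^*(\vR^*)$.
\end{lemma}

\begin{IEEEproof}[Proof of the forward part of Theorem~\ref{thm:symmetric}]
Lemmas~\ref{lem:copy} and \ref{lem:exchange} show that every $\vR\in\cC^*(\vR^*)$ lies in $\cQ^\fF(\vR^*)$. For a general $\vR$, apply Lemma~\ref{lem:exchange} to the minimizer $\vR'$ of Lemma~\ref{lem:dual}. Replace each missing qubit GHZ state by $\ket{0\cdots0}$, which halves the fidelity. At most $nE(\vR^*,\vR)+(b_K+1)\sum_jN_j$ states are missing. This gives the lower bound in (\ref{eq:exponent}).
\end{IEEEproof}

\section{Proof of the Converse Parts}

Both proofs exploit the fact that the probabilities of a protocol must sum to one on inputs for which it was not designed. In the first, some receivers have their channel outputs measured. In the second, some of the shared states are replaced by independent local ones.

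\subsection{Classical Decoders From a Quantum Protocol}

We draw decoders at random, and show by a second moment argument that many message tuples are deliverable. The plan resembles the proof of the mutual covering lemma \cite{EGvdM}, and the variance is computed by Hoeffding's orthogonal decomposition \cite{Hoeffding}. The key point is that every term of this decomposition is bounded by the probability of an event in a physical experiment.

\begin{IEEEproof}[Proof of (\ref{eq:main})]
Fix a record $f$, which we often omit from the notation. Write each channel use as $\sum_y\big(\bigotimes_k\ket{y_k}\big)\bra{y}$. All other operators in branch $f$ are tensor products. Hence the final vector of the branch has the form
\begin{align}\label{eq:branch}
\sum_{y\in\cX^n}\alpha_y\otimes\beta_{1,y_1}\otimes\cdots\otimes\beta_{K,y_K},
\end{align}
where $y_k$ now denotes the whole output string of receiver $k$. The vector $\beta_{k,z}$ is obtained by applying the operators of receiver $k$ in order, with the basis vectors of $z$ inserted as its channel outputs. The vector $\alpha_y$ is obtained likewise at the sender, by contracting its channel inputs with $y$. This form is valid for adaptive protocols.

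Separate the output registers from the leftover systems:
\begin{align*}
\alpha_y=\sum_w\ket{w}\otimes a(w,y),\qquad
\beta_{k,z}=\sum_v\ket{v}\otimes e_k(v,z).
\end{align*}
Put $\nu_k(z)=\|\beta_{k,z}\|^2=\sum_v\|e_k(v,z)\|^2$. Then
\begin{align}\label{eq:cfw}
c(f,w)=\sum_ya(w,y)\otimes\bigotimes_{k=1}^Ke_k(w_{(k)},y_k).
\end{align}

\emph{Step 1: one experiment for each set of receivers.}
Let $\cT\subseteq\{1,\ldots,K\}$. Run the same protocol, but measure every channel output of the receivers in $\cT$ in the computational basis as it arrives. Let $z=(z_k)_{k\in\cT}$ be the strings obtained. The final vector for the outcome $(f,z)$ consists of the terms of (\ref{eq:branch}) with $y_\cT=z$. It equals $\gamma_{\cT,z}\otimes\bigotimes_{k\in\cT}\beta_{k,z_k}$, where
\begin{align*}
\gamma_{\cT,z}=\sum_{y:\,y_\cT=z}\alpha_y\otimes\bigotimes_{k\notin\cT}\beta_{k,y_k}.
\end{align*}
Here and below, $k$ in such products ranges over receivers. The outcome probabilities sum to one, so for every $\cT$
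\begin{align}\label{eq:experiment}
\sum_f\sum_z\|\gamma_{\cT,z}\|^2\prod_{k\in\cT}\nu_k(z_k)=1.
\end{align}

\emph{Step 2: random decoders.}
For the fixed $f$, choose the values $G_k(z)$ independently over all pairs $(k,z)$, with
\begin{align}
\Pr\{G_k(z)=v\}=\|e_k(v,z)\|^2/\nu_k(z).
\end{align}
If $\nu_k(z)=0$, choose the value arbitrarily. Let $\pi(f,w)$ be the probability that $w$ is deliverable with the decoders $G_1,\ldots,G_K$. Every realization is a set of classical decoders, so
\begin{align}\label{eq:pi}
\frac1{|m|}\sum_w\pi(f,w)\leq\Suc(\cX^n,m).
\end{align}

\emph{Step 3: an unbiased estimate of $c(f,w)$.}
Fix $w$ as well, and abbreviate $e_k(w_{(k)},z)$ to $e_k(z)$. Define the random vectors
\begin{align*}
\xi_k(z)=\mathbf{1}\{G_k(z)=w_{(k)}\}\,\frac{\nu_k(z)}{\|e_k(z)\|^2}\,e_k(z),
\end{align*}
with $\xi_k(z)=0$ if $e_k(z)=0$. They are independent, and they satisfy $\Ex\xi_k(z)=e_k(z)$ and $\Ex\|\xi_k(z)\|^2\leq\nu_k(z)$. Let
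\begin{align}
\Psi(f,w)=\sum_{y\in\cX^n}a(w,y)\otimes\bigotimes_{k=1}^K\xi_k(y_k).
\end{align}
By (\ref{eq:cfw}), $\Ex\Psi(f,w)=c(f,w)$. If $\Psi(f,w)\neq0$, then some summand is nonzero, and its index $y$ delivers $w$. The Cauchy--Schwarz inequality therefore gives
\begin{align}\label{eq:second}
P(f,w)=\|\Ex\Psi(f,w)\|^2\leq\pi(f,w)\,\Ex\|\Psi(f,w)\|^2 .
\end{align}

\emph{Step 4: the second moment.}
Write $\xi_k(z)=e_k(z)+\eta_k(z)$. The vectors $\eta_k(z)$ are independent, have mean zero, and satisfy $\Ex\|\eta_k(z)\|^2\leq\nu_k(z)$. Expanding the product gives
\begin{align*}
\Psi(f,w)&=\sum_\cT\sum_z\varphi_{\cT,z}(w)\otimes\bigotimes_{k\in\cT}\eta_k(z_k),\\
\varphi_{\cT,z}(w)&=\sum_{y:\,y_\cT=z}a(w,y)\otimes\bigotimes_{k\notin\cT}e_k(w_{(k)},y_k).
\end{align*}
If $(\cT,z)\neq(\cT',z')$, then some $\eta$ occurs in exactly one of the two corresponding terms. Their inner product then has mean zero. Hence
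\begin{align}\label{eq:variance}
\Ex\|\Psi(f,w)\|^2\leq\sum_\cT\sum_z\|\varphi_{\cT,z}(w)\|^2\prod_{k\in\cT}\nu_k(z_k).
\end{align}

The vector $\varphi_{\cT,z}(w)$ is the component of $\gamma_{\cT,z}$ in which every terminal outside $\cT$ outputs its part of $w$. The sender is outside $\cT$ and outputs all of $w$. Different tuples $w$ thus select orthogonal components, and
\begin{align*}
\sum_w\|\varphi_{\cT,z}(w)\|^2\leq\|\gamma_{\cT,z}\|^2 .
\end{align*}
Now sum (\ref{eq:variance}) over $w$ and $f$, and apply (\ref{eq:experiment}) to each of the $2^K$ sets $\cT$:
\begin{align}\label{eq:total}
\sum_{f,w}\Ex\|\Psi(f,w)\|^2\leq2^K .
\end{align}

\emph{Step 5: conclusion.}
We obtain
\begin{align*}
S&\stackrel{(a)}{\leq}\sum_f\Big(\frac1{|m|}\sum_w\pi(f,w)\Big)\sum_w\Ex\|\Psi(f,w)\|^2\\
&\stackrel{(b)}{\leq}2^K\,\Suc(\cX^n,m),
\end{align*}
where (a) follows from (\ref{eq:score}), (\ref{eq:second}) and the Cauchy--Schwarz inequality, and (b) from (\ref{eq:pi}) and (\ref{eq:total}).
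\end{IEEEproof}

\subsection{Proof of the Capacity Statements in Theorem~\ref{thm:broadcast}}

It remains to raise a constant success probability to one. We use a standard covering argument, in the spirit of \cite{Willems}.

\begin{IEEEproof}
Let $p$ be a memoryless deterministic channel or the channel $p^*$, and let $\cN$ be its coherent version. The forward part gives $\cC_p\subseteq\cQ_\cN$. Conversely, let $\vR\in\cQ_\cN$ and $\delta>0$. By (\ref{eq:main}), for all large $n$ there are sizes $m_\cA\geq2^{n(R_\cA-\delta)}$ with $\Suc(\cX^n,m)\geq\sigma$, where $\sigma=2^{-K-1}$.

Suppose that a receiver has a constant output at all times. Every group $\cA$ containing it has $m_\cA\leq1/\sigma$, and so $R_\cA=0$ because $\delta$ is arbitrary. Fix the messages of these groups at values for which a fraction at least $\sigma$ of the remaining tuples is deliverable, and drop them from $m$. Each of the other receivers can be sent $b$ bits in $O(b+1)$ channel uses, starting at any time.

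The set $\cG$ of deliverable tuples has density at least $\sigma$ in $\prod_\cA\mathbb{Z}_{m_\cA}$. Take $L=\lfloor\sigma^{-1}\ln|m|\rfloor+1$ independent uniform translates of $\cG$. The expected number of uncovered tuples is at most $|m|e^{-\sigma L}<1$, so some translates $\cG+t_1,\ldots,\cG+t_L$ cover all tuples. An input delivers at most one tuple. Hence $|m|\leq|\cX^n|/\sigma$, and $L=O(n)$.

To send $w$, choose $l$ with $w-t_l\in\cG$, and deliver $w-t_l$. Then send $l$ to these receivers in $O(\log n)$ further uses. This code makes no errors, so $\vR\in\cC_p$. Part (i) follows. Part (ii) follows from the case $p=p^*$ and Lemma~\ref{lem:copy}.
\end{IEEEproof}

\subsection{A Fidelity Bound Without a Common Sender}

Step 4 above needs a terminal that holds all of $w$. For the multiway problem we use a different argument, which yields a bound for arbitrary size vectors.

\begin{theorem}\label{thm:weights}
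Let $d$ and $m$ be size vectors on $\fM$, not necessarily symmetric, and let $\lambda\in\Lambda$. Every protocol that starts from $\Gamma_d$ and has target $\Gamma_m$ satisfies
\begin{align}\label{eq:weights}
\Fid\leq S\leq\prod_{\cA}\Big(\frac{d_\cA}{m_\cA}\Big)^{\lambda_{o(\cA)}}.
\end{align}
\end{theorem}

The proof builds classical random variables from the magnitudes of the amplitudes. Testing the protocol on independent inputs follows the idea of \cite{TW}. The cancellation between consecutive layers follows the pattern of \cite{Tian,SLC}.

\begin{IEEEproof}
Assume $S>0$, and put $\ell=\log S\leq0$. Let $\bigotimes_kM^f_k$ be the overall Kraus operator of branch $f$, and define
\begin{align*}
q^f_k(v|z)=\big\|(\bra{v}\otimes I)M^f_k\ket{z}\big\|^2 .
\end{align*}
Running the protocol on an arbitrary product of basis vectors gives
\begin{align}\label{eq:normal}
\sum_f\prod_{k=0}^K\sum_vq^f_k(v|z_k)=1\quad\text{for all }z_0,\ldots,z_K .
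\end{align}
Let $x=(x_\cA)$ index the terms of $\Gamma_d$. By the triangle inequality,
\begin{align}\label{eq:triangle}
\sqrt{P(f,w)}\leq|d|^{-1/2}\sum_x\prod_k\sqrt{q^f_k(w_{(k)}|x_{(k)})}.
\end{align}

\emph{Step 1: auxiliary random variables.}
Define $(\mathsf{F},W,X)$ as follows. The law of $\mathsf{F}$ is proportional to the summand in (\ref{eq:score}). Given $\mathsf{F}=f$, the law of $W$ is proportional to $\sqrt{P(f,w)}$. Given $(\mathsf{F},W)=(f,w)$, the law of $X$ is proportional to the summand in (\ref{eq:triangle}). Write $\mathsf{q}_k=q^{\mathsf{F}}_k(W_{(k)}|X_{(k)})$.

Two applications of the equality case of (\ref{eq:gibbs}) give
\begin{align}\label{eq:ell}
\ell=H(\mathsf{F})+2H(W|\mathsf{F})+\Ex\log P(\mathsf{F},W)-\log|m| .
\end{align}
Since $\sum_{f,w}P(f,w)\leq1$, we have $\Ex\log P(\mathsf{F},W)\leq-H(\mathsf{F},W)$. Therefore
\begin{align}\label{eq:uniform}
H(W|\mathsf{F})-\log|m|\geq\ell .
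\end{align}
Next, substitute (\ref{eq:triangle}) into (\ref{eq:ell}) and use the equality case once more:
\begin{align}\label{eq:master}
\ell\leq{}&H(\mathsf{F})+2H(X,W|\mathsf{F})+\sum_k\Ex\log\mathsf{q}_k\notag\\
&-\log|d|-\log|m| .
\end{align}

For a set $\cZ$ of groups, let $h(\cZ)=H(X_\cZ,W_\cZ|\mathsf{F})$. This function is submodular. Let $\cZ_i$ be the set of groups of order at least $i$, and put
\begin{align}
h_i=h(\cZ_i),\qquad u_i=h_i-\sum_{\cA\in\cZ_i}\log m_\cA .
\end{align}
Then $h_1=H(X,W|\mathsf{F})$ and $h_{K+1}=u_{K+1}=0$. We also have
\begin{align*}
h_i\geq H(W_{\cZ_i}|\mathsf{F})\geq H(W|\mathsf{F})-\sum_{\cA\notin\cZ_i}\log m_\cA,
\end{align*}
so (\ref{eq:uniform}) implies
\begin{align}\label{eq:u}
u_i\geq\ell,\qquad i=1,\ldots,K .
\end{align}

\emph{Step 2: one inequality for each layer.}
Fix $j\in\{1,\ldots,K\}$, and let $\cZ=\cZ_{j+1}$. Let $s_k(f,x_\cZ,w_\cZ)$ be the sum of $q^f_k(w_{(k)}|x_{(k)})$ over those components of $x_{(k)}$ and $w_{(k)}$ that belong to groups outside $\cZ$. Write $\mathsf{s}_k=s_k(\mathsf{F},X_\cZ,W_\cZ)$ and $\cG_k=\cZ\cup\{\cA:k\in\cA\}$. Applying (\ref{eq:gibbs}) conditionally on $(\mathsf{F},X_\cZ,W_\cZ)$ gives
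\begin{align}\label{eq:local}
\Ex\log\mathsf{q}_k\leq\Ex\log\mathsf{s}_k-h(\cG_k)+h_{j+1}.
\end{align}

Now fix $x_\cZ$. Sum (\ref{eq:normal}) over all inputs that agree with $x_\cZ$ on the groups in $\cZ$, letting the members of every other group choose their values separately. There are $\prod_{\cA\notin\cZ}d_\cA^{|\cA|}$ such inputs. Keep only those outputs on which the members of each group in $\cZ$ agree. This yields
\begin{align*}
\sum_{f,w_\cZ}\prod_ks_k(f,x_\cZ,w_\cZ)\leq\prod_{\cA\notin\cZ}d_\cA^{|\cA|}.
\end{align*}
Applying (\ref{eq:gibbs}) conditionally on $X_\cZ$, we get
\begin{align}\label{eq:global}
\sum_k\Ex\log\mathsf{s}_k\leq\sum_{\cA\notin\cZ}|\cA|\log d_\cA-H(\mathsf{F},W_\cZ|X_\cZ).
\end{align}
By the chain rule,
\begin{align}\label{eq:chain}
H(\mathsf{F})-H(\mathsf{F},W_\cZ|X_\cZ)&=H(X_\cZ)-h_{j+1}\notag\\
&\leq\sum_{\cA\in\cZ}\log d_\cA-h_{j+1}.
\end{align}

A group of order $i\leq j$ lies in exactly $i+1$ of the sets $\cG_k$, and a group in $\cZ$ lies in all of them. Lemma~\ref{lem:sub} therefore gives
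\begin{align}\label{eq:uncross}
\sum_{k=0}^Kh(\cG_k)\geq h_1+\sum_{i=1}^jh_i+(K-j)h_{j+1}.
\end{align}
Substitute (\ref{eq:local})--(\ref{eq:uncross}) into (\ref{eq:master}). The terms in $h_1$ cancel, and we are left with
\begin{align}\label{eq:layer}
\ell&\leq\sum_{\cA\notin\cZ}o(\cA)\log d_\cA-\log|m|-\sum_{i=2}^jh_i+jh_{j+1}\notag\\
&=\sum_{\cA:\,o(\cA)\leq j}o(\cA)\log\frac{d_\cA}{m_\cA}-\sum_{i=2}^ju_i+ju_{j+1}.
\end{align}

\emph{Step 3: combining the layers.}
Put $\mu_j=\lambda_j/j-\lambda_{j+1}/(j+1)$ for $j<K$, and $\mu_K=\lambda_K/K$. These numbers are nonnegative, and $\sum_{j\geq i}\mu_j=\lambda_i/i$. Multiply (\ref{eq:layer}) by $\mu_j$ and sum over $j$. For $2\leq i\leq K$, the coefficient of $u_i$ is
\begin{align*}
-\frac{\lambda_i}{i}+(i-1)\mu_{i-1}=-(\lambda_i-\lambda_{i-1})\leq0 .
\end{align*}
With $\Delta=\sum_\cA\lambda_{o(\cA)}\log(d_\cA/m_\cA)$, it follows from (\ref{eq:u}) that
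\begin{align*}
\lambda_1\ell\leq\Delta-\sum_{i=2}^K(\lambda_i-\lambda_{i-1})u_i\leq\Delta-(\lambda_K-\lambda_1)\ell .
\end{align*}
Thus $\lambda_K\ell\leq\Delta$. Since $\ell\leq0$ and $\lambda_K\leq1$, we conclude that $\ell\leq\Delta$.
\end{IEEEproof}

\subsection{Proof of the Converse Part of Theorem~\ref{thm:symmetric}}

\begin{IEEEproof}
A size vector on $\fB$ is a size vector on $\fM$ that equals one on the other groups. So Theorem~\ref{thm:weights} applies to both families. With a maximizing $\lambda$, it gives the upper bound in (\ref{eq:exponent}).

Now suppose that $E=E(\vR^*,\vR)>0$. By Lemma~\ref{lem:copy}, an $(n,m)$ protocol on $\cN^*$ can be simulated from $\Gamma_d$. If $m_\cA\geq2^{n(R_\cA-\delta)}$ for all $\cA$, then (\ref{eq:weights}) bounds its fidelity by $2^{-n(E-\delta\sum_jN_j)}$. This tends to zero when $\delta$ is small. Hence $\vR\notin\cQ_{\cN^*}=\cQ^\fF(\vR^*)$. Together with Lemma~\ref{lem:dual} and the forward part, this proves the three-way equivalence.
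\end{IEEEproof}

\section{Conclusion}

The constraints that every classical broadcast capacity region obeys are exactly the constraints obeyed by every LOCC-assisted quantum broadcast channel. This holds for any number of receivers, and on deterministic channels the two problems agree up to a constant factor at every block length. With symmetric rates, the same exchange principle governs networks that have no distinguished sender, and it determines the optimal fidelity exponent.

Two questions remain. Theorem~\ref{thm:broadcast} identifies the quantum latent region with the classical one, but it does not describe that region explicitly for asymmetric rates and large $K$. For asymmetric multiway rates, Theorem~\ref{thm:weights} is only an outer bound. The example (\ref{eq:butterfly}) shows that a full answer there must go beyond classical key agreement.

\appendices

\section{Proofs of the Lemmas}\label{app:lemmas}

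\begin{IEEEproof}[Proof of Lemma~\ref{lem:copy}]
The copy isometry, applied to half of a maximally entangled state, creates a GHZ state. Conversely, a GHZ state of dimension $b$ implements the copy isometry of dimension $b$ by teleportation. The member holding the input $x$ and the share $t$ measures $t-x$ modulo $b$, and announces it. All members subtract the result from their shares, which then hold $x$. The first member measures both of its registers in the Fourier basis, and another member cancels the phase. This proves the last claim. It also shows that a GHZ state yields one of any smaller dimension.

Clearly $\vR^*\in\cQ_{\cN^*}$, so $\cQ^\fF(\vR^*)\subseteq\cQ_{\cN^*}$. Suppose that $\vR^*\in\cQ_\cN$, and let $0<\epsilon<1$. Then $n$ uses of $\cN$ produce, with fidelity tending to one, the GHZ states needed to simulate $\lfloor(1-\epsilon)n\rfloor$ uses of $\cN^*$. Letting $\epsilon\to0$ gives $\cQ_{\cN^*}\subseteq\cQ_\cN$.

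The classical argument is the same, with the inputs of $p^*$ sent as messages of a code for $p$. These inputs need not be uniform. Adding a uniform offset makes them so, and some fixed offset has error probability no larger than the average.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dual}]
Put $\theta_{i,j}=\min\{1,i/j\}$ and $t_{i,j}=N_ir_{i,j}$. The minimum in the lemma is the least value of $\sum_js_j$ over $s,t\geq0$ with
\begin{align*}
s_j+\sum_i\theta_{i,j}t_{i,j}\geq N_jR_j,\qquad\sum_jt_{i,j}\leq N_iR^*_i .
\end{align*}
The dual program maximizes $\sum_ja_jN_jR_j-\sum_i\lambda_iN_iR^*_i$ subject to $0\leq a_j\leq1$ and $\lambda_i\geq\theta_{i,j}a_j$. For $\lambda\in\Lambda$, the choice $a=\lambda$ is feasible, so the dual value is at least $E$.

Conversely, for a given $a$ it is optimal to take $\lambda_i=\max_j\theta_{i,j}a_j$. Since $\theta_{i,j}$ is nondecreasing in $i$ and $\theta_{i,j}/i$ is nonincreasing in $i$, this $\lambda$ lies in $\Lambda$. It also satisfies $\lambda\geq a$. The dual value is therefore at most $E$.
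\end{IEEEproof}

\section{Verification of the Six-Terminal Example}\label{app:example}

Terminal $3$ merges its two Bell pairs into a GHZ state on $\{0,1,3\}$, as in Lemma~\ref{lem:exchange}. Call its basis label $x$. Terminal $4$ likewise creates a GHZ state on $\{0,2,4\}$, with label $y$. Local Hadamard gates turn the state on $\{3,4,5\}$ into a uniform superposition of $\ket{a}\ket{b}\ket{a\oplus b}$. Terminal $3$ measures and announces $a\oplus x$, and terminal $4$ does the same with $b\oplus y$.

After adding both bits, terminal $5$ holds $x\oplus y$. It copies this value to terminals $1$ and $2$, using the state on $\{1,2,5\}$. Each of the terminals $0,1,2$ can now relabel its registers as $(x,y)$. The other registers are removed as in Section~\ref{sec:forward}, which leaves two GHZ states.

For the classical source we use the theorem of Csisz\'ar and Narayan \cite{CN}. The key capacity for the set $\{0,1,2\}$, with the other terminals helping, is $H(X_0,\ldots,X_5)-\min\sum_kr_k$. The minimum is subject to $\sum_{k\in\cB}r_k\geq H(X_\cB|X_{\cB^c})$ for all $\cB\not\supseteq\{0,1,2\}$, where $X_k$ is the observation of terminal $k$. Here the total entropy is $6$, and $H(X_\cB|X_{\cB^c})$ counts the groups of (\ref{eq:butterfly}) that lie inside $\cB$.

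Take for $\cB$ the sets $\{0,1,3\}$, $\{0,2,4\}$, $\{1,2,5\}$, and the complements of $\{0\}$, $\{1\}$ and $\{2\}$. The counts are $2,2,1,4,4,4$, and every terminal lies in four of these sets. Thus $4\sum_kr_k\geq17$, and the key capacity is at most $7/4$.

\end{document}
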